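\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title[Stochastic Volterra processes with long memory]{Large deviations and fluctuations for stochastic Volterra processes with long memory}
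\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study time averages of Hilbert space-valued stochastic Volterra equations with state-dependent noise whose diffusion kernel decays like $t^{-1/2-\kappa}$. Under a contraction condition such an equation has a family of stationary laws $\pi_\theta$, indexed by a constant forcing term. We show that this family governs both the rare and the typical behaviour of time averages. For $\kappa<1/2$ and elliptic noise, the occupation measure satisfies a large deviation principle with speed $T^{2\kappa}$. The rate function is finite only on mixtures of the $\pi_\theta$ and is a nonlinear fractional Dirichlet energy. If $m$ is the order of the first nonzero derivative of $\theta\mapsto\pi_\theta(f)$ at the origin, the fluctuations of a smooth observable $f$ are Brownian for $m\kappa\ge1/2$. For $m\kappa<1/2$ they converge to a polynomial of degree $m$ in a Wiener process, and this limit depends on the initial condition. The results cover fractional equations without exponential damping.
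\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

Volterra models for viscoelastic materials, anomalous diffusion and volatility typically use kernels that decay like a power. We study the time averages of such models, written in the mild form
\begin{equation}\label{SVE}
u(t)=G(t)+\int_0^tE_b(t-s)b(u(s))\dd s+\int_0^tE_\sigma(t-s)\sigma(u(s))\dd W_s
\end{equation}
on a separable Hilbert space $H$, with operator-valued kernels $E_b,E_\sigma$.

Limit distributions for such equations were obtained in \cite{BDK} for regular kernels and in \cite{FJ} for affine coefficients. Our starting point is the work of Bianchi, Bonaccorsi, Ca\~nadas and Friesen \cite{BBCF}. For small nonlinearities they construct a family of invariant measures and prove a law of large numbers with a rate. They also prove a central limit theorem when equilibrium is approached faster than $1/t$, and they observe that fractional kernels miss this requirement unless they are exponentially damped. Hamaguchi \cite{Ham} proves ergodicity for elliptic noise without smallness, but for exponentially decaying kernels. These works do not determine the fluctuations for undamped fractional kernels, and they do not treat large deviations.

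Long memory is well understood when there is no feedback. For functions of a Gaussian process, the Hermite rank decides between a Brownian limit \cite{BM} and a Hermite process \cite{DM,Taqqu}; see \cite{GeLi} for the fractional Ornstein--Uhlenbeck process. For linear processes the Appell or power rank plays this role \cite{AT,HH}, and large deviations with anomalous speed appear in \cite{GS}. Much less is known for state-dependent noise. The closest result is due to Berkes and Horv\'ath \cite{BH}. They treat the LARCH model of \cite{GRS}, a discrete version of \eqref{SVE} with $b=0$ and affine $\sigma$, and find the limit when a first-order coefficient is nonzero. Nonlinear variants of that model are studied in \cite{DGS}, and Gaussian fluctuations of nonlinear stochastic heat equations in \cite{GuLi,GHL}. For long-memory Volterra equations with state-dependent noise, we know of no earlier limit theorem of general rank and no long-time large deviation principle.

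\subsection{Methodology and results}

Suppose that $E_\sigma(t)\approx t^{-1/2-\kappa}K$ for large $t$ and that $G(t)\to0$. We impose a contraction condition of the same kind as in \cite{BBCF}. For each constant forcing $\theta\in H$, the equation started at time $-\infty$ then has a stationary solution, with marginal law $\pi_\theta$. Put
\[
\Phi(\theta)=\pi_\theta(f),\qquad a(\theta)=\pi_\theta(\sigma\sigma^*).
\]
Only $\pi_0$ appears in the law of large numbers. However, the remote past acts on the present as a slowly varying random forcing $\theta$, so the other $\pi_\theta$ appear in every finer statement.

Our first result, Theorem \ref{thm:LDP}, is a large deviation principle for the occupation measure $\mu_T=\int_0^1\delta_{(s,u(Ts))}\dd s$ when $\kappa<1/2$. The speed is $T^{2\kappa}$ instead of $T$. The rate is finite only for measures of the form $\mathrm ds\,\pi_{\theta(s)}(\mathrm dy)$. For $H=\R^d$ and invertible $K$ it equals
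\begin{equation}\label{energy}
\frac{1}{2\Gamma(\frac12-\kappa)^2}\int_0^1\Big|\big(Ka(\theta(s))K^*\big)^{-1/2}D^{\frac12-\kappa}\theta(s)\Big|^2\dd s,
\end{equation}
where $D^{\frac12-\kappa}$ is the Riemann--Liouville derivative. Thus the process deviates by moving through its own family of equilibria, in a metric determined by the state dependence of the noise. Related principles are known for the Gaussian free field \cite{BoDe} and for the exclusion process \cite{Landim}, whose equilibria are explicit.

Our second result describes $S_t=\int_0^t(f(u(s))-\Phi(0))\dd s$. Let $m\ge1$ be the first order with $D^m\Phi(0)\ne0$. By Theorems \ref{thm:CLT} and \ref{thm:NCLT}, the process $(S_{Tt})_{t\in[0,1]}$ behaves as follows.
\begin{enumerate}
\item If $m\kappa>1/2$, it is asymptotically Brownian on the scale $\sqrt T$.
\item If $m\kappa=1/2$, it is asymptotically Brownian with a logarithmic correction.
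\item If $m\kappa<1/2$, it converges on the scale $T^{1-m\kappa}$. The limit is a Hermite process for the stationary solution. It is a different process for a start from a fixed point.
\end{enumerate}
The number $m$ is in general not the power rank of $f$ under $\pi_0$; see Section \ref{sec:LARCH}.

The main difficulty in the second result is that the distant noise $\sigma(u)\dd W$ is not Gaussian and is not independent of the past of the solution. It acts on $f(u(T))$ through many nonlocal terms, and one has to show that all terms of order below $m$ cancel as soon as $m-1$ derivatives of $\Phi$ vanish. We do not expand these terms. Instead, Section \ref{sec:response} runs an induction on the derivatives of the map that sends $G$ to $\E f(u(T))$, gaining a factor $T^{-\kappa}$ at each step. The outcome, Theorem \ref{thm:pred}, is an analogue of the higher-order Boltzmann--Gibbs principle for particle systems \cite{GJ}.

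Several tools are taken from elsewhere. We work with forward curves as in \cite{BDK,VZ,BBCF}. Moments of time integrals are bounded by the dyadic argument of \cite{MW,PU}. For large deviations we use the weak convergence method \cite{BuDu,DE}, which was applied to Volterra equations with small noise in \cite{Zhang}.

We do not remove the contraction condition. For fractional equations it admits dissipative Lipschitz drifts of any size, but it requires the Lipschitz constant of $\sigma$ to be small.

\subsection{Structure of the work}

Section \ref{sec:frame} contains the framework and the stationary processes. Large deviations are treated in Section \ref{sec:LDP}. Section \ref{sec:response} proves the response estimates, and Section \ref{sec:limits} derives the limit theorems from them. Examples are given in Section \ref{sec:ex}. Three technical proofs are placed in the appendix.

\subsection{Notation}

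We write $|\cdot|$ for Hilbert space norms and operator norms, and $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. The space of Hilbert--Schmidt operators is $L_2$, and the values of $\sigma$ are always measured in this space. The relation $x\lesssim y$ means $x\le Cy$. The constant may depend on the data and on bounds $R$ in the hypotheses, but not on time parameters or on the probability space. Hence all estimates may be applied after a time shift. The letter $\delta$ denotes a number in $(0,\min\{\kappa,1/4\}]$ that may decrease from line to line.

\section{Forward curves and stationary processes}\label{sec:frame}

\subsection{Framework}

Let $U,H_b,H_\sigma$ be separable Hilbert spaces and let $W$ be a two-sided cylindrical $(\F_t)_{t\in\R}$-Wiener process on $U$. The following two assumptions hold throughout.

\begin{assumption}\label{A}
The kernels $E_b\colon(0,\infty)\to L(H_b,H)$ and $E_\sigma\colon(0,\infty)\to L(H_\sigma,H)$ are continuously differentiable, with $|E_b|\in L^1(0,1)$ and $|E_\sigma|\in L^2(0,1)$. There is $\kappa>0$ such that, with $\gamma=\frac12+\kappa$,
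\[
|E_b(t)|+t|E_b'(t)|\lesssim t^{-1-\kappa},\qquad |E_\sigma(t)|+t|E_\sigma'(t)|\lesssim t^{-\gamma},\qquad t\ge1.
\]
\end{assumption}

\begin{assumption}\label{B}
The maps $b\colon H\to H_b$ and $\sigma\colon H\to L_2(U,H_\sigma)$ are Lipschitz with constants $C_b,C_\sigma$, and for some $p\ge2$
\[
\varrho:=C_b\int_0^\infty|E_b(t)|\dd t+\sqrt{p-1}\,C_\sigma\Big(\int_0^\infty|E_\sigma(t)|^2\dd t\Big)^{1/2}<1.
\]
\end{assumption}

It\^o's formula for $|\cdot|^q$ gives
\begin{equation}\label{BDG}
\Big\|\int\psi_r\dd W_r\Big\|_q^2\le(q-1)\int\|\psi_r\|_q^2\dd r,\qquad q\ge2.
\end{equation}
By Banach's fixed point theorem, for each predictable $G$ that is bounded in $L^p$, equation \eqref{SVE} has a unique predictable solution $u^G$ that is bounded in $L^p$.

For predictable $\phi,\psi$ define the memory term
\[
\M_s[\phi,\psi](y)=\int_0^sE_b(s+y-r)\phi_r\dd r+\int_0^sE_\sigma(s+y-r)\psi_r\dd W_r,\qquad y\ge0.
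\]
A \emph{curve} is a jointly measurable family $(x(y))_{y\ge0}$ of $\F_0$-measurable elements of $H$. The \emph{forward curve} of $u=u^x$ at time $s$ is
\[
X_s(y)=x(s+y)+\M_s[b(u),\sigma(u)](y).
\]
The process $u(s+\cdot)$ solves \eqref{SVE} with forcing $X_s$ and the shifted noise. We call $x$ \emph{admissible} with constant $R$ if
\begin{equation}\label{adm}
\|x(y)\|_p\le R(1+y)^{-\kappa}\quad(y\ge0),\qquad\|x(y')-x(y)\|_p\le Ry^{-1-\kappa}(y'-y)\quad(1\le y\le y').
\end{equation}
A forcing with a nonzero constant limit is reduced to this case by translating $b$, $\sigma$ and $f$.

\subsection{Contraction estimates}

For $\tau\ge0$ put $\omega_\tau(t)=(1+(t-\tau)_+)^{-\kappa}$. We measure how slowly a curve varies, as seen from a target time $T$, by
\[
[h]_{T,q}=\|h(T)\|_q+\sup_{0\le t<T}\frac{T}{T-t}\|h(t)-h(T)\|_q.
\]
This norm dominates $\sup_{t\le T}\|h(t)\|_q$. It is at most twice that supremum if $h$ vanishes on $(T/2,T]$.

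\begin{lemma}\label{lem:mem}
Let $q\ge2$, $w(r)=\|\phi_r\|_q+\|\psi_r\|_q$ and $\M_s=\M_s[\phi,\psi]$.
\begin{enumerate}
\item[(a)] If $w\le1$, then $\M_s$ satisfies \eqref{adm} in $L^q$ with $R\lesssim1$. In particular $[\M_s]_{L,q}\lesssim1$ for $L\ge2$. The same holds if the integrals start at $-\infty$.
\item[(b)] If $w\le\omega_\tau$, then $\|\M_s(0)\|_q\lesssim\omega_\tau(s)$, and $[\M_s]_{L,q}\lesssim\omega_\tau(s)$ for $2\le L\le s-\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{BDG} by integrating the bounds of Assumption \ref{A} over $[y,\infty)$. For (b) we may assume $s-\tau\ge2$, and we split the integrals at $(s+\tau)/2$. On the later part $w\lesssim\omega_\tau(s)$, so (a) applies. The earlier part is a memory term as in (a), evaluated at $y+(s-\tau)/2$. Its size is $O((s-\tau)^{-\kappa})$ and its Lipschitz constant is $O((s-\tau)^{-1-\kappa})$.
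\end{proof}

\begin{lemma}\label{lem:gron}
Let $2\le q\le p$, and let $v$ be predictable and bounded in $L^q$. Suppose that $v(t)=x(t)+\M_t[\phi,\psi](0)$ with $|\phi_r|\le C_b|v(r)|$ and $|\psi_r|\le C_\sigma|v(r)|$. If $\|x(t)\|_q\le\omega(t)$, where $\omega\equiv1$ or $\omega=\omega_\tau$, then $\|v(t)\|_q\lesssim\omega(t)$, uniformly in $\tau$.
\end{lemma}

The proof is given in the appendix.

\subsection{Stationary processes}

\begin{proposition}\label{prop:stat}
\begin{enumerate}
\item[(a)] If $x$ is admissible, then $X_s$ is admissible with a constant independent of $s$.
\item[(b)] If $x,x'$ are admissible, then $\|u^x(t)-u^{x'}(t)\|_p\lesssim(1+t)^{-\kappa}$, and $[X_s-X_s']_{L,p}\lesssim s^{-\kappa}$ for $2\le L\le s$.
\item[(c)] For each $\theta\in H$ there is a unique predictable solution, bounded in $L^p$, of
\[
\bar u^\theta(t)=\theta+\int_{-\infty}^tE_b(t-r)b(\bar u^\theta(r))\dd r+\int_{-\infty}^tE_\sigma(t-r)\sigma(\bar u^\theta(r))\dd W_r,\qquad t\in\R.
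\]
It is stationary and ergodic, and $\|\bar u^\theta(t)-\bar u^{\theta'}(t)\|_p\lesssim|\theta-\theta'|$. If $\bar X^\theta$ is its forward curve at time $0$, then $\bar X^\theta-\theta$ is admissible with constant $R\lesssim1+|\theta|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) is Lemma \ref{lem:mem}(a). For (b), apply Lemma \ref{lem:gron} with $\tau=0$ and then Lemma \ref{lem:mem}(b). For (c), apply Banach's fixed point theorem on $\R$. The Picard iterates are shift-covariant functionals of the increments of $W$, which gives stationarity and ergodicity. The bound on $\bar X^\theta$ is Lemma \ref{lem:mem}(a).
\end{proof}

Let $\pi_\theta$ be the law of $\bar u^\theta(0)$, and write $\bar u=\bar u^0$ and $\bar X=\bar X^0$. The solution $u^\theta$ of \eqref{SVE} with constant forcing $\theta$ is independent of $\F_0$. By Lemma \ref{lem:gron}, $\|\bar u^\theta(t)-u^\theta(t)\|_p\lesssim(1+|\theta|)(1+t)^{-\kappa}$. Hence, for Lipschitz $g$,
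\begin{equation}\label{mix}
\big\|\E[g(\bar u^\theta(t))\mid\F_0]-\pi_\theta(g)\big\|_2\lesssim(1+|\theta|)(1+t)^{-\kappa}.
\end{equation}
This bounds the covariances of $g(\bar u^\theta)$. For $\kappa<1$ it yields
\begin{equation}\label{LLN}
\Big\|\frac1L\int_0^Lg(u^\theta(t))\dd t-\pi_\theta(g)\Big\|_2\lesssim(1+|\theta|)L^{-\kappa/2}.
\end{equation}
If $p\ge4$ and $\theta=0$, H\"older's inequality shows that \eqref{mix} also holds for $g=\Sigma:=\sigma\sigma^*$, in the Hilbert--Schmidt norm.

\section{Large deviations}\label{sec:LDP}

In this section $\kappa<1/2$, and $p=2$ suffices in Assumption \ref{B}.

\subsection{Local equilibrium}

The next lemma shows that the solution follows the equilibria $\pi_\theta$ under any slowly varying forcing. The forcing may depend on the noise.

\begin{lemma}\label{lem:loceq}
Let $x_T$ be predictable processes on $[0,T]$. Suppose that there are random elements $\theta_T$ of a fixed compact subset of $L^2([0,1];H)$ with $\E\int_0^1|x_T(Ts)-\theta_T(s)|^2\dd s\to0$. Let $u_T$ solve \eqref{SVE} with forcing $x_T$. Then, for every bounded Lipschitz $g\colon H\to\R$ and every $t\in[0,1]$,
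\[
\E\Big|\int_0^t\big(g(u_T(Ts))-\pi_{\theta_T(s)}(g)\big)\dd s\Big|\longrightarrow0.
\]
\end{lemma}

\begin{proof}
By Young's inequality and It\^o's isometry, the map $x\mapsto u^x$ is Lipschitz on the predictable elements of $L^2([0,T]\times\Omega)$, with constant $(1-\varrho)^{-1}$. The map $\theta\mapsto\pi_\theta(g)$ is Lipschitz by Proposition \ref{prop:stat}(c).

Let $A_N$ be the operator on $L^2([0,1];H)$ that replaces a function on $(k/N,(k+1)/N]$ by its mean over the preceding interval, and by $0$ for $k=0$. These operators are contractions and converge strongly to the identity, hence uniformly on compact sets. It therefore suffices to fix $N$ and to replace both $x_T(T\cdot)$ and $\theta_T$ by $A_N[x_T(T\cdot)]$.

The forcing now takes a constant value $\theta^k$ on the $k$-th block. This value is $\F_{kT/N}$-measurable and bounded in $L^2$ uniformly in $T$. On that block the solution is the one restarted at time $kT/N$ with forcing $\theta^k+\M_{kT/N}$. By Lemmas \ref{lem:mem}(a) and \ref{lem:gron}, at time $kT/N+y$ it differs in $L^2$ by $O((1+y)^{-\kappa})$ from the solution restarted with forcing $\theta^k$. Now condition on $\F_{kT/N}$ and apply \eqref{LLN}.
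\end{proof}

\subsection{The large deviation principle}

\begin{assumption}\label{C}
We have $t^\gamma E_\sigma(t)\to K$ in operator norm as $t\to\infty$. Moreover $\sigma=\iota\sigma_0$, where $\iota\in L_2(U,H_\sigma)$ and $\sigma_0\colon H\to L(U)$ is Lipschitz with $c\le\sigma_0\sigma_0^*\le c^{-1}$ for some $c>0$.
\end{assumption}

In finite dimensions one takes $\iota=\mathrm{id}$, and the last condition is boundedness and uniform ellipticity. The operator $a_0(\theta)=\pi_\theta(\sigma_0\sigma_0^*)$ is Lipschitz in $\theta$ and satisfies $c\le a_0\le c^{-1}$. For $\phi\in L^2([0,1];U)$ define
\[
\K\phi(t)=\int_0^t(t-s)^{-\gamma}K\iota\phi(s)\dd s,\qquad\cA(\phi)=\frac12\int_0^1\big\langle a_0(\K\phi(s))^{-1}\phi(s),\phi(s)\big\rangle\dd s,
\]
and $\mathsf m(\phi)=\mathrm ds\,\pi_{\K\phi(s)}(\mathrm dy)$. Let $\mathcal P$ be the Polish space of probability measures on $[0,1]\times H$ whose first marginal is Lebesgue measure. Its weak topology is generated by countably many test functions $\1_{[0,t]}(s)g(y)$ with $g$ bounded and Lipschitz.

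\begin{theorem}[Large deviations]\label{thm:LDP}
Suppose that Assumptions \ref{A}, \ref{B} and \ref{C} hold with $\kappa<1/2$. Let $G$ be deterministic, measurable and bounded, with $G(t)\to0$. Then $\mu_T=\int_0^1\delta_{(s,u^G(Ts))}\dd s$ satisfies the large deviation principle in $\mathcal P$ with speed $T^{2\kappa}$ and good rate function
\[
\mathcal I(\mu)=\inf\{\cA(\phi):\mathsf m(\phi)=\mu\},\qquad\inf\emptyset=\infty.
\]
\end{theorem}

\begin{proof}
\emph{Step 1: the rate function.} Give the closed balls of $L^2([0,1];U)$ the weak topology, in which they are compact and metrisable. Since $\gamma<1$ and $\iota$ is compact, $\K$ is a compact operator into $L^2([0,1];H)$. Hence $\K$ and $\mathsf m$ are continuous on balls. For a countable dense family of step functions $z_i$ we have
\begin{equation}\label{dual}
\cA(\phi)=\sup_i\cA_i(\phi),\qquad\cA_i(\phi)=\int_0^1\Big(\langle z_i,\phi\rangle-\frac12\langle a_0(\K\phi)z_i,z_i\rangle\Big)\dd s.
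\end{equation}
Each $\cA_i$ is continuous on balls, and $\cA(\phi)\ge\frac c2\int_0^1|\phi|^2$. So $\cA$ has weakly compact level sets and $\mathcal I$ is good. By \cite[Theorem 1.2.3]{DE} it remains to show, for bounded continuous $\Theta\colon\mathcal P\to\R$, that
\[
\mathcal L_T:=-T^{-2\kappa}\log\E\exp\big(-T^{2\kappa}\Theta(\mu_T)\big)\longrightarrow\inf_\phi\big(\cA(\phi)+\Theta(\mathsf m(\phi))\big).
\]

\emph{Step 2: controlled equations.} For a bounded measurable functional $F$ of $W|_{[0,T]}$, the formula of \cite[Theorem 3.6]{BuDu} states that
\[
-\log\E e^{-F(W)}=\inf_v\E\Big[\frac12\int_0^T|v|^2\dd t+F\Big(W+\int_0^\cdot v\dd t\Big)\Big],
\]
where $v$ runs over square integrable predictable controls. After rescaling the controls this reads
\[
\mathcal L_T=\inf_v\E\Big[\frac12\int_0^1|v(s)|^2\dd s+\Theta(\mu_T^v)\Big].
\]
Here $\mu_T^v$ is the occupation measure of the solution $u_T$ driven by $W+T^{\kappa-1/2}\int_0^\cdot v(r/T)\dd r$. Nearly optimal controls have bounded expected energy. Stopping them shows that the constraint $\int_0^1|v|^2\le N$ a.s.\ changes the infimum by $O(1/N)$, uniformly in $T$.

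Let $v_T$ be controls obeying this constraint, and put $\phi_T(s)=\sigma_0(u_T(Ts))v_T(s)$. Then $\phi_T$ lies in a fixed ball. By Girsanov's theorem, $u_T$ solves \eqref{SVE} with the predictable forcing
\[
x_T(Ts)=G(Ts)+\int_0^sT^\gamma E_\sigma(T(s-r))\iota\phi_T(r)\dd r.
\]
The kernels $T^\gamma E_\sigma(Ts)$ converge to $s^{-\gamma}K$ in $L^1(0,1)$. Indeed, they are dominated by $Cs^{-\gamma}$ on $[1/T,1]$, and $[0,1/T]$ contributes $O(T^{\gamma-1})$. So Lemma \ref{lem:loceq} applies with $\theta_T=\K\phi_T$. It has two consequences. First, along every subsequence on which $\phi_T\Rightarrow\phi$, we have $(\phi_T,\mu_T^{v_T})\Rightarrow(\phi,\mathsf m(\phi))$. Second,
\begin{equation}\label{repl}
\E\Big|\int_0^1\big\langle\big(\sigma_0\sigma_0^*(u_T(Ts))-a_0(\K\phi_T(s))\big)z(s),z'(s)\big\rangle\dd s\Big|\longrightarrow0
\end{equation}
for step functions $z,z'$, and by density for all $z,z'\in L^2([0,1];U)$.

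\emph{Step 3: lower bound.} For each $i$ we have the pointwise inequality
\[
\tfrac12|v_T|^2\ge\langle z_i,\phi_T\rangle-\tfrac12|\sigma_0^*(u_T(T\cdot))z_i|^2.
\]
Along a subsequence with $\phi_T\Rightarrow\phi$, \eqref{repl} therefore gives
\[
\liminf\E\,\frac12\int_0^1|v_T|^2\dd s\ge\E\max_{i\le n}\cA_i(\phi)\qquad\text{for every }n.
\]
By \eqref{dual} and monotone convergence, the lower limit of the total cost is at least $\E[\cA(\phi)+\Theta(\mathsf m(\phi))]$. Choosing $v_T$ nearly optimal and letting $N\to\infty$ proves the lower bound for $\liminf\mathcal L_T$.

\emph{Step 4: upper bound.} The functional $\cA+\Theta\circ\mathsf m$ is continuous for the norm topology, so it suffices to consider bounded $\phi$. Put $z=a_0(\K\phi)^{-1}\phi$ and use the feedback control
\[
v_T(s)=\sigma_0^*(u_T(Ts))z(s).
\]
The closed-loop equation has Lipschitz coefficients, hence a unique strong solution, and $v_T$ is bounded. By \eqref{repl}, every limit point $\tilde\phi$ of $\phi_T$ satisfies $\tilde\phi=a_0(\K\tilde\phi)z$. The function $\phi$ solves the same equation. Since $z$ is bounded and $a_0$ is Lipschitz,
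\[
|\tilde\phi(t)-\phi(t)|\lesssim\int_0^t(t-s)^{-\gamma}|\tilde\phi(s)-\phi(s)|\dd s.
\]
Iterating this inequality gives $\tilde\phi=\phi$. By \eqref{repl} again, the expected energy converges to $\frac12\int_0^1\langle a_0(\K\phi)z,z\rangle\dd s=\cA(\phi)$. Hence $\limsup\mathcal L_T\le\cA(\phi)+\Theta(\mathsf m(\phi))$.
\end{proof}

\begin{remark}
The profile $\theta(\cdot)$ is determined by the measure, because taking expectations in the stationary equation gives $\theta=\int y\,\pi_\theta(\mathrm dy)-(\int_0^\infty E_b\dd t)\,\pi_\theta(b)$. For $H=H_\sigma=U=\R^d$, $\iota=\mathrm{id}$ and invertible $K$, inverting $\K$ gives \eqref{energy}.

For bounded continuous $f$, the contraction principle shows that $\frac1T\int_0^Tf(u(t))\dd t$ satisfies the large deviation principle with rate
\[
\mathcal I_f(y)=\inf\Big\{\cA(\phi):\int_0^1\Phi(\K\phi(s))\dd s=y\Big\}.
\]
This rate vanishes only at $\Phi(0)$. If $K\iota$ has dense range, so does $\K$. Then $\mathcal I_f$ is finite on the interior of the interval $\Phi(H)$ and infinite outside its closure.
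\end{remark}

\section{Response estimates}\label{sec:response}

Throughout this section we assume that $m\kappa<1$ and that the following holds.

\begin{assumption}\label{D}
There are integers $m\ge1$ and $d_f\ge0$ with these properties.
\begin{enumerate}
\item[(a)] The maps $b$, $\sigma$ and $f\colon H\to\R$ are of class $C^{m+2}$. The derivatives of $b,\sigma$ of orders $1,\dots,m+2$ are bounded. The function $f$ and its derivatives up to order $m+2$ are $O((1+|y|)^{d_f})$. Assumption \ref{B} holds with $p=4(m+d_f+1)$.
\item[(b)] The function $\Phi(\theta)=\pi_\theta(f)$ satisfies $D^k\Phi(0)=0$ for $1\le k<m$.
\end{enumerate}
\end{assumption}

Part (a) implies $\Phi\in C^{m+1}$ by Lemma \ref{lem:jets} below. We write $\Lambda=D^m\Phi(0)$.

\subsection{Derivatives with respect to the forcing}

Let $I=\{1,\dots,k\}$ with $0\le k\le m+1$. A \emph{jet of order $k$} is a family of curves $\bx=(x_J)_{J\subset I}$. One should think of $x_J$ as the mixed derivative $\partial_J$ of a $k$-parameter family of curves. We call $x_\emptyset$ the \emph{base}, and the group $(x_J)_{J\ni i}$ the \emph{$i$-th slot}. The component indexed by $J$ is always measured in $L^{p/\max\{|J|,1\}}$, and we drop this exponent from $\|\cdot\|$ and $[\cdot]_T$.

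For a smooth map $g$, set $g(\bx)_\emptyset=g(x_\emptyset)$ and
\[
g(\bx)_J=\sum_{\{J_1,\dots,J_l\}}D^lg(x_\emptyset)[x_{J_1},\dots,x_{J_l}],
\]
where the sum runs over the partitions of $J$. The solution jet $\bu$, its forward curves $\bX_s$ and the prediction $V_T$ are defined by
\begin{gather*}
X_{s,J}(y)=x_J(s+y)+\M_s[b(\bu)_J,\sigma(\bu)_J](y),\qquad u_J(s)=X_{s,J}(0),\\
V_T(\bx)=\E[f(\bu(T))_I\mid\F_0].
\end{gather*}
For $k=0$ this is $V_T(x)=\E[f(u^x(T))\mid\F_0]$. Only the values of $\bx$ on $[0,T]$ enter $V_T$. For a curve $h$, let $\bx\oplus h$ be the jet with one more index $*$, with $x_{\{*\}}=h$ and $x_{J\cup\{*\}}=0$ for $J\ne\emptyset$. Finally, put $P_T(y)=\E f(u^y(T))$ for $y\in H$.

\begin{lemma}\label{lem:jets}
Let $\sup_t\|x_J(t)\|\le R$ for all $J$.
\begin{enumerate}
\item[(a)] The solution jet exists and is unique, $\|u_J(t)\|\lesssim1$, and $\|V_T(\bx)\|_4\lesssim1$. If the $i$-th slot of $\bx$ is bounded by $\omega_\tau$, then the $i$-th slots of $\bu$, $b(\bu)$ and $\sigma(\bu)$ are $O(\omega_\tau)$.
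\item[(b)] $V_T(\bx)$ is linear in each slot, and $V_T(\bx)=\E[V_{T-s}(\bX_s)\mid\F_0]$, where $V_{T-s}$ is taken after the time shift by $s$.
\item[(c)] Let $k\le m$, let $h$ be a curve bounded in $L^p$, and let $\bx^\lambda$ be $\bx$ with its base replaced by $x_\emptyset+\lambda h$. Then $V_T(\bx^1)-V_T(\bx^0)=\int_0^1V_T(\bx^\lambda\oplus h)\dd\lambda$.
\item[(d)] The functions $P_T$ and $\Phi$ are of class $C^{m+1}$, with derivatives that are $O((1+|y|)^{d_f})$ uniformly in $T$. If all $x_J$ are constant in time, then $V_T(\bx)=P_T(\bx)_I$.
\item[(e)] For $1\le k\le m+1$ and $|e_1|,\dots,|e_k|\le1$ there is a jet $\bar\bX$ with base $\bar X$ such that $D^k\Phi(0)[e_1,\dots,e_k]=\E V_T(\bar\bX)$ for all $T$. For $J\neq\emptyset$, its component $\bar X_J$ is a memory term as in Lemma \ref{lem:mem}(a), plus the constant $e_i$ if $J=\{i\}$.
\end{enumerate}
\end{lemma}

The proof is given in the appendix.

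\subsection{Decay of the derivatives}

For $T\ge2$, let $\cC_T(R)$ be the convex set of jets with
\[
[x_J]_T\le R\quad(J\ne\emptyset),\qquad\sup_{t\le T}\|x_\emptyset(t)\|\le R,\qquad[\1_{(T/2,T]}x_\emptyset]_T\le RT^{-\kappa}.
\]
So the base is bounded at all times, and it is small and slowly varying near the target time. An admissible curve belongs to $\cC_T(R')$ for all $T\ge2$, with $R'$ independent of $T$. These classes are preserved by the dynamics:
\begin{equation}\label{evol}
\bx\in\cC_T(R),\quad2\le L\le T\quad\Longrightarrow\quad\bX_{T-L}\in\cC_L(R'),
\end{equation}
where $R'$ does not depend on $L,T$. Indeed, the shifted curves $x_J(T-L+\cdot)$ have the required bounds because $T-L/2\ge T/2$. The memory terms have them by Lemmas \ref{lem:jets}(a) and \ref{lem:mem}(a).

We say that $\mathrm R(j,k)$ holds if, for every $R$,
\[
\|V_T(\bx)\|_4\lesssim T^{-j\kappa}\qquad\text{for all $T\ge2$ and all $\bx\in\cC_T(R)$ of order $k$.}
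\]
By Lemma \ref{lem:jets}(a), $\mathrm R(0,k)$ holds for $k\le m+1$. The first step is that a slot which vanishes at the target time gains a factor $T^{-\kappa}$.

\begin{lemma}\label{lem:loc}
Suppose that $\mathrm R(j,k)$ holds with $k\ge1$ and $(j+1)\kappa<1$. If $\bx\in\cC_T(R)$ has order $k$ and its $i$-th slot vanishes at time $T$, then $\|V_T(\bx)\|_4\lesssim T^{-(j+1)\kappa}$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Suppose first that the slot vanishes on all of $(T/2,T]$. We may assume $T\ge8$. Apply Lemmas \ref{lem:jets}(a) and \ref{lem:mem}(b) with $\tau=T/2$, $s=3T/4$ and $L=T/4$. They give $[X_{s,J}]_L\lesssim T^{-\kappa}$ for $J\ni i$. By \eqref{evol}, the jet $\bX_s$ with its $i$-th slot multiplied by $T^\kappa$ lies in $\cC_L(R')$. The claim follows from Lemma \ref{lem:jets}(b) and $\mathrm R(j,k)$.

\emph{Step 2.} In general the slot is bounded by $R(T-t)/T$ at time $t$. For $L=2^{-n}T\ge2$, $n\ge0$, restrict the slot to $(T-L,T-L/2]$, including the point $0$ when $n=0$. These intervals cover $[0,T]$ except for a final interval of length less than $2$.

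Consider the piece with index $L$. The $i$-th slot of its solution jet vanishes before time $T-L$. So the $i$-th slot of $\bX_{T-L}$ is the shifted piece itself. It is bounded by $RL/T$ and vanishes on $(L/2,L]$. By \eqref{evol} and Step 1 at scale $L$, this piece contributes $O((L/T)L^{-(j+1)\kappa})$. The final interval contributes $O(1/T)$ by Lemma \ref{lem:jets}(a) and linearity. Since $(j+1)\kappa<1$, the sum is $O(T^{-(j+1)\kappa})$.
\end{proof}

The second step replaces a jet by a constant one. Let $\bx^\circ$ have base $0$ and constant components $x^\circ_J=x_J(T)$ for $J\ne\emptyset$.

\begin{lemma}\label{lem:freeze}
Let $0\le k\le m$ and $(j+1)\kappa<1$. Suppose that $\mathrm R(j,k+1)$ holds, and also $\mathrm R(j,k)$ if $k\ge1$. Then, for $\bx\in\cC_T(R)$ of order $k$,
\[
\|V_T(\bx)-P_T(\bx^\circ)_I\|_4\lesssim T^{-(j+1)\kappa}.
\]
\end{lemma}

\begin{proof}
Replace the slots by their values at time $T$, one after the other. By linearity, each replacement changes $V_T$ by the prediction of a jet as in Lemma \ref{lem:loc}.

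Next, move the base to $0$ along the segment $\lambda x_\emptyset$, using Lemma \ref{lem:jets}(c). The new slot is $\1_{[0,T/2]}x_\emptyset+\1_{(T/2,T]}x_\emptyset$. The first summand is bounded and vanishes at $T$, so Lemma \ref{lem:loc} applies at order $k+1$. The second summand has norm at most $RT^{-\kappa}$, so $\mathrm R(j,k+1)$ gives the required bound. The resulting jet is $\bx^\circ$, and Lemma \ref{lem:jets}(d) applies.
\end{proof}

\begin{proposition}\label{prop:decay}
$\mathrm R(j,k)$ holds whenever $j\ge0$ and $1\le k\le m-j$. Moreover, for $x\in\cC_T(R)$ of order $0$ and every curve $h$,
\begin{align}
\|V_T(x\oplus h)\|_4&\lesssim T^{-(m-1)\kappa}\|h(T)\|_p+T^{-m\kappa}[h]_{T,p},\label{grad}\\
\|V_T(x)-\Phi(0)\|_4&\lesssim T^{-m\kappa}.\label{zero}
\end{align}
\end{proposition}

\begin{proof}
We use induction on $j$, the case $j=0$ being known. Suppose that the first assertion holds for some $j\le m-2$. Applied to constant deterministic jets with base $0$, it gives
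\begin{equation}\label{coef}
|D^lP_T(0)|\lesssim T^{-j\kappa},\qquad1\le l\le m-j.
\end{equation}
Let $1\le k\le m-j-1$, and let $\bar\bX$ be the jet of Lemma \ref{lem:jets}(e). It belongs to $\cC_T(R')$. Its values at time $T$ are $e_i+O(T^{-\kappa})$ for $J=\{i\}$, and $O(T^{-\kappa})$ for $|J|\ge2$. Assumption \ref{D}(b), Lemma \ref{lem:freeze} and \eqref{coef} give
\begin{align*}
0=D^k\Phi(0)[e_1,\dots,e_k]&=\E P_T(\bar\bX^\circ)_I+O(T^{-(j+1)\kappa})\\
&=D^kP_T(0)[e_1,\dots,e_k]+O(T^{-(j+1)\kappa}).
\end{align*}
Thus $|D^kP_T(0)|\lesssim T^{-(j+1)\kappa}$ for all $1\le k\le m-j-1$. Inserting these bounds into Lemma \ref{lem:freeze} proves $\mathrm R(j+1,k)$ for the same $k$. This completes the induction.

For \eqref{grad}, apply $\mathrm R(m-1,1)$ to the constant $h(T)$ and Lemma \ref{lem:loc} to $h-h(T)$. Finally, Lemma \ref{lem:freeze} with $k=0$ and $j=m-1$ gives $\|V_T(x)-P_T(0)\|_4\lesssim T^{-m\kappa}$. Taking $x=\bar X$ and expectations shows that $|\Phi(0)-P_T(0)|\lesssim T^{-m\kappa}$. This proves \eqref{zero}.
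\end{proof}

\subsection{The prediction formula}

To identify the leading term in \eqref{zero} we need the tails of the kernels.

\begin{assumption}\label{E}
There are $K\in L(H_\sigma,H)$ and $\delta>0$ such that $|E_b(t)|\lesssim t^{-1-\kappa-\delta}$ and $|E_\sigma(t)-t^{-\gamma}K|\lesssim t^{-\gamma-\delta}$ for $t\ge1$.
\end{assumption}

Let $Q=Ka(0)K^*$, which is of trace class, and put
\[
\|\Lambda\|_Q^2=\sum_{i_1,\dots,i_m}\Lambda[Q^{1/2}e_{i_1},\dots,Q^{1/2}e_{i_m}]^2
\]
for an orthonormal basis $(e_i)$ of $H$. A symmetric trace class operator $C=\sum c_ie_i\otimes e_i$ is inserted into two arguments of $\Lambda$ by $\Lambda[\dots,C]=\sum c_i\Lambda[\dots,e_i,e_i]$. The Hermite polynomial associated with $\Lambda$ is
\[
\cH(y,C)=\sum_{2l\le m}\frac{(-1/2)^l}{l!\,(m-2l)!}\Lambda[y^{m-2l},C^l].
\]
It satisfies $\cH(\lambda y,\lambda^2C)=\lambda^m\cH(y,C)$ and $\partial_C\cH=-\frac12D_y^2\cH$. By It\^o's formula, $\cH(N,\langle N\rangle)$ is a martingale for every continuous $H$-valued $L^p$-martingale $N$ with tensor bracket $\langle N\rangle$. Define
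\[
Y_T=T^\kappa\int_{-\infty}^0(T-r)^{-\gamma}K\sigma(\bar u(r))\dd W_r,\qquad C_T=T^{2\kappa}\int_{-\infty}^0(T-r)^{-2\gamma}K\Sigma(\bar u(r))K^*\dd r.
\]
Below, $\eps(T)$ denotes a function that tends to $0$ and is $O(T^{-\delta})$ if $K$ is Hilbert--Schmidt.

\begin{lemma}\label{lem:far}
Let Assumption \ref{E} hold. In trace norm, $T^{-1}\int_0^T\Sigma(u^x(t))\dd t\to a(0)$ in $L^1$ for every admissible $x$. Moreover,
\[
\|T^\kappa\bar X(T)-Y_T\|_p\lesssim T^{-\delta},\qquad\big\||C_T-Q/(2\kappa)|_{\mathrm{tr}}\big\|_{p/3}\le\eps(T).
\]
\end{lemma}

\begin{proof}
The first claim follows from the ergodic theorem in the separable Banach space of trace class operators, together with Proposition \ref{prop:stat}(b). The second follows from Assumption \ref{E} and \eqref{BDG}.

The weight in $C_T$ has total mass $1/(2\kappa)$. Approximating it by step functions gives convergence of $C_T$ in $L^1$. If $K$ is Hilbert--Schmidt, then $|KCK^*|_{\mathrm{tr}}\le|K|_{L_2}^2|C|_{L_2}$. The weight is at most $1/T$, so \eqref{mix} for $g=\Sigma$ gives the rate $T^{-\kappa/2}$ in $L^2$. In both cases we interpolate with the uniform bound in $L^{p/2}$.
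\end{proof}

\begin{theorem}\label{thm:pred}
Suppose that Assumptions \ref{A}, \ref{B}, \ref{D} and \ref{E} hold with $m\kappa<1$. Then, uniformly over curves $x$ that are admissible with a given constant,
\[
\Big\|T^{m\kappa}\big(V_T(x)-\Phi(0)\big)-\cH\big(T^\kappa x(T),Q/(2\kappa)\big)\Big\|_4\le\eps(T).
\]
\end{theorem}

\begin{proof}
Let $T\ge4$. In Steps 1 and 2 we use \eqref{adm} only on $[0,T]$.

\emph{Step 1.} We show that $\|V_T(x)-P_T(x(T))\|_4\lesssim T^{-m\kappa-\delta}$. Put $h=x-x(T)$ and $x^\lambda=x(T)+\lambda h$. By Lemma \ref{lem:jets}(c), it suffices to bound $V_T(x^\lambda\oplus h)$.

This jet lies in $\cC_T(R')$, and $\|h\|\lesssim\omega_0$ on $[0,T]$. Evolve it up to time $L=T/2$. Its slot becomes $h_1=h(L+\cdot)+\M_L$, where the integrands of $\M_L$ are $O(\omega_0)$ by Lemma \ref{lem:jets}(a). Lemma \ref{lem:mem}(b) and \eqref{adm} give $[h_1]_L\lesssim T^{-\kappa}$. Since $h(T)=0$, we also have
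\[
\|h_1(L)\|_p\lesssim T^{-1-\kappa}\int_0^L\omega_0\dd r+T^{-\gamma}\Big(\int_0^L\omega_0^2\dd r\Big)^{1/2}\lesssim T^{-\kappa-\delta}.
\]
The claim now follows from \eqref{evol} and \eqref{grad} at scale $L$.

\emph{Step 2.} Let $\Pi_T$ be the Taylor polynomial of degree $m$ at $0$ of the function $y\mapsto T^{m\kappa}(P_T(T^{-\kappa}y)-\Phi(0))$. By Proposition \ref{prop:decay}, its coefficients are bounded uniformly in $T$. Step 1 and Taylor's formula, with Lemma \ref{lem:jets}(d) for the remainder, give
\begin{equation}\label{taylor}
\big\|T^{m\kappa}(V_T(x)-\Phi(0))-\Pi_T(T^\kappa x(T))\big\|_4\lesssim T^{-\delta}.
\end{equation}

\emph{Step 3.} For $|\theta|\le1$ take $x=\bar X^{T^{-\kappa}\theta}$. This curve satisfies \eqref{adm} on $[0,T]$, and $\E V_T(x)=\Phi(T^{-\kappa}\theta)$. By Proposition \ref{prop:stat}(c) and Lemmas \ref{lem:mem}(a) and \ref{lem:far}, $T^\kappa x(T)=\theta+Y_T+O(T^{-\delta})$ in $L^p$. Taking expectations in \eqref{taylor} and expanding $\Phi$ gives
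\[
\E\,\Pi_T(\theta+Y_T)=\Lambda[\theta^m]/m!+O(T^{-\delta}).
\]
The martingale property of $\cH$ gives $\E\,\cH(\theta+Y_T,C_T)=\Lambda[\theta^m]/m!$. By Lemma \ref{lem:far}, the polynomial $\Delta_T=\Pi_T-\cH(\cdot,Q/(2\kappa))$ therefore satisfies
\[
\sup_{|\theta|\le1}|\E\,\Delta_T(\theta+Y_T)|\le\eps(T).
\]
On polynomials of degree at most $m$, the map $\Delta\mapsto\E\,\Delta(\cdot+Y_T)$ is the identity plus an operator that lowers the degree and is bounded uniformly in $T$. Its inverse is a finite Neumann series, hence also uniformly bounded. So the coefficients of $\Delta_T$ are $O(\eps(T))$, and the theorem follows from \eqref{taylor}.
\end{proof}

\section{Limit theorems}\label{sec:limits}

Let $G$ be admissible and $u=u^G$. Put $F_t=f(u(t))-\Phi(0)$ and $S_t=\int_0^tF_s\dd s$. We write $\bar F,\bar S$ in the stationary case $G=\bar X$.

\subsection{Moment bounds}

For an adapted measurable process $\xi$, let $\xi_t^\ell=\E[\xi_t\mid\F_{(t-\ell)_+}]$. If Assumption \ref{D} holds with $m\kappa<1$, then \eqref{zero} and Proposition \ref{prop:stat}(a) give
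\begin{equation}\label{Fell}
\|F_t^\ell\|_4\lesssim(1+\ell\wedge t)^{-m\kappa}.
\end{equation}

\begin{lemma}\label{lem:block}
For $0\le\ell'<\ell$,
\begin{equation}\label{block}
\Big\|\int_0^T(\xi_t^{\ell'}-\xi_t^\ell)\dd t\Big\|_4^2\lesssim\ell\int_0^T\|\xi_t^{\ell'}-\xi_t^\ell\|_4^2\dd t.
\end{equation}
If $\|\xi_t^\ell\|_4\le(1+\ell\wedge t)^{-\nu}$ for all $\ell,t$, then the following bounds hold for $T,L\ge1$.
\begin{enumerate}
\item[(a)] If $0<\nu<1/2$, then $\|\int_0^T(\xi_t-\xi_t^L)\dd t\|_4\lesssim T^{1/2}L^{1/2-\nu}$ and $\|\int_0^T\xi_t\dd t\|_4\lesssim T^{1-\nu}$.
\item[(b)] If $1/2<\nu<1$, then $\|\int_0^T\xi_t^L\dd t\|_4\lesssim T^{1/2}L^{1/2-\nu}+T^{1-\nu}$ and $\|\int_0^T\xi_t\dd t\|_4\lesssim T^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The integral of $\xi^{\ell'}-\xi^\ell$ over $[k\ell,(k+1)\ell]$ is $\F_{(k+1)\ell}$-measurable and has conditional mean zero given $\F_{(k-1)_+\ell}$. So the even blocks and the odd blocks form two martingale difference sequences. Burkholder's inequality and the Cauchy--Schwarz inequality give \eqref{block}.

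For the remaining claims, telescope over dyadic lags. The difference $\xi^\ell_t-\xi^{2\ell}_t$ vanishes for $t\le\ell$ and has norm at most $2\|\xi_t^\ell\|_4$, so it contributes $O(T^{1/2}\ell^{1/2-\nu})$. Lags below $1$ contribute $O(T^{1/2})$. For $\ell\ge T$ we use $\int_0^T\|\xi_t^\ell\|_4\dd t\lesssim T^{1-\nu}$.
\end{proof}

\begin{lemma}\label{lem:forget}
Let Assumption \ref{D} hold with $1/2\le m\kappa<1$. Let $S,S'$ come from two admissible curves and the same noise. Then $\|S_T-S_T'\|_4$ is $O(\sqrt T)$ if $m\kappa=1/2$, and $o(\sqrt T)$ if $m\kappa>1/2$. Both bounds are uniform over curves with a given admissibility constant.
\end{lemma}

\begin{proof}
Put $\xi=F-F'$. Proposition \ref{prop:stat}(b) gives $\|\xi_t\|_4\lesssim(1+t)^{-\kappa}$. We claim that
\begin{equation}\label{diff}
\|\xi_t^\ell\|_4\lesssim\ell^{-m\kappa}(\ell/t)^\delta,\qquad1\le\ell\le t.
\end{equation}
For $\ell<2$ this follows from the previous bound, and for $\ell>t/2$ from \eqref{Fell}. Otherwise write $\xi_t^\ell=V_\ell(X_{t-\ell})-V_\ell(X'_{t-\ell})$. Lemma \ref{lem:jets}(c), $\mathrm R(m-1,1)$ and Proposition \ref{prop:stat}(b) then give the bound $\ell^{-(m-1)\kappa}t^{-\kappa}$, which implies \eqref{diff}. Telescoping with \eqref{block} now yields
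\[
\|S_T-S_T'\|_4\lesssim T^{1-m\kappa}+T^{1/2-\delta}\sum_{1\le\ell=2^j\le T}\ell^{1/2-m\kappa+\delta},
\]
and both assertions follow.
\end{proof}

\subsection{Central limit theorem}

\begin{theorem}[Central limit theorem]\label{thm:CLT}
Suppose that Assumptions \ref{A}, \ref{B} and \ref{D} hold with $m\kappa\ge1/2$, and let $G$ be admissible. Define $n_T$ and $\varsigma\ge0$ as follows.
\begin{enumerate}
\item[(a)] If $m\kappa>1/2$, let $n_T=\sqrt T$ and $\varsigma^2=\lim_{T\to\infty}T^{-1}\E\bar S_T^2$. This limit exists.
\item[(b)] If $m\kappa=1/2$, suppose also that Assumption \ref{E} holds with $K$ Hilbert--Schmidt. For $m=1$, let $n_T=\sqrt T\log T$ and $\varsigma=\|\Lambda\|_Q$. For $m\ge2$, let
\[
n_T=\sqrt{T\log T},\qquad\varsigma^2=\frac2{m!}\,\mathrm B(\tfrac12-\kappa,2\kappa)^m\,\|\Lambda\|_Q^2,
\]
where $\mathrm B$ is the Beta function.
\end{enumerate}
Then $(S_{Tt}/n_T)_{t\in[0,1]}$ converges in law in $C[0,1]$ to $\varsigma$ times a standard Brownian motion.
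\end{theorem}

\begin{proof}
In case (a) we may decrease $\kappa$ so that $1/2<m\kappa<1$, since this preserves all hypotheses.

\emph{Step 1.} We show that
\begin{equation}\label{statmom}
\E\bar S_T^2/n_T^2\to\varsigma^2,\qquad\|\bar S_T\|_4\lesssim n_T\quad(T\ge2).
\end{equation}
In case (a), the second bound is Lemma \ref{lem:block}(b). The process $\bar F_t-\E[\bar F_t\mid\F_{t-L}]$ is stationary and centred, and its covariance vanishes at lags larger than $L$. It agrees with $\bar F_t-\bar F_t^L$ for $t\ge L$. Hence $T^{-1/2}\|\int_0^T(\bar F-\bar F^L)\dd t\|_2$ converges for each $L$. By Lemma \ref{lem:block}(b), the remainder contributes $O(L^{1/2-m\kappa})$ as $T\to\infty$. So the limit $\varsigma^2$ exists.

In case (b), put $N^t_s=\int_{-\infty}^s(t-r)^{-\gamma}K\sigma(\bar u(r))\dd W_r$ for $s\le t-1$, and let $\tilde F_t=\cH(N^t_{t-1},\langle N^t\rangle_{t-1})$. By the martingale property and homogeneity of $\cH$,
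\[
\E[\tilde F_\ell\mid\F_0]=\ell^{-m\kappa}\cH(Y_\ell,C_\ell),\qquad\ell\ge1.
\]
Theorem \ref{thm:pred} and Lemma \ref{lem:far} show that $\|\E[\bar F_\ell-\tilde F_\ell\mid\F_0]\|_4\lesssim(1+\ell)^{-1/2-\delta}$. By stationarity and Lemma \ref{lem:block}(b), $\|\bar S_T-\int_0^T\tilde F_t\dd t\|_4\lesssim\sqrt T$. Now \eqref{statmom} follows from Lemma \ref{lem:crit} in the appendix.

\emph{Step 2.} The curves $X_t$ are admissible uniformly in $t$. Hence Lemma \ref{lem:forget} and \eqref{statmom} give $\|S_{t+h}-S_t\|_4\lesssim n_h$ for $h\ge2$. For $h\le2$ this norm is $O(h)$. Since $n_h/\sqrt h$ is nondecreasing, we obtain $\|S_{Tt}-S_{Ts}\|_4\lesssim n_T|t-s|^{1/2}$. The rescaled processes are tight by Kolmogorov's criterion.

Fix $s<t$. By Lemma \ref{lem:forget}, $S_{Tt}-S_{Ts}$ differs by $o(n_T)$ in $L^4$ from the same integral for the solution restarted at time $Ts$ from the zero curve. The latter integral is independent of $\F_{Ts}$. By Lemma \ref{lem:forget} and \eqref{statmom}, its mean is $o(n_T)$ and its second moment is $(\varsigma^2(t-s)+o(1))n_T^2$. Thus every limit point is a continuous process with independent centred increments of variance $\varsigma^2(t-s)$. Such a process is a Brownian motion with variance $\varsigma^2$.
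\end{proof}

\begin{remark}\label{rem:Lip}
If $\kappa>1/2$, no smoothness is needed. For Lipschitz $f$ and $p=4$, the bounds \eqref{Fell} and \eqref{diff} with $m=1$ follow directly from Proposition \ref{prop:stat}. Hence Theorem \ref{thm:CLT}(a) holds for every Lipschitz $f$ under Assumptions \ref{A} and \ref{B} with $p=4$.
\end{remark}

\subsection{Non-central limit theorem}

Let $B$ be a Wiener process on $H$ with covariance $Q$. Let $(\zeta(s))_{s>0}$ be a process that is independent of $(B_t)_{t\ge0}$. For $\epsilon\in(0,1)$ define
\[
Y^\epsilon(s)=\zeta(s)+\int_0^{(s-\epsilon)_+}(s-r)^{-\gamma}\dd B_r,\qquad Z^\epsilon(t)=\int_0^t\cH\Big(Y^\epsilon(s),\frac{(s\wedge\epsilon)^{-2\kappa}}{2\kappa}Q\Big)\dd s.
\]

\begin{theorem}[Non-central limit theorem]\label{thm:NCLT}
Suppose that Assumptions \ref{A}, \ref{B}, \ref{D} and \ref{E} hold with $m\kappa<1/2$. Let $G$ be admissible, and suppose that $T^\kappa G(T\cdot)$ converges to $\zeta$ in finite-dimensional distributions on $(0,\infty)$. Then $Z(t)=\lim_{\epsilon\to0}Z^\epsilon(t)$ exists in $L^4$, the process $Z$ has a continuous version, and
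\[
\big(T^{m\kappa-1}S_{Tt}\big)_{t\in[0,1]}\Longrightarrow Z\qquad\text{in }C[0,1].
\]
\end{theorem}

\begin{proof}
Put $Z_T(t)=T^{m\kappa-1}S_{Tt}$ and $Z_T^\epsilon(t)=T^{m\kappa-1}\int_0^{Tt}F_s^{\epsilon T}\dd s$. Lemma \ref{lem:block}(a) and \eqref{Fell}, applied also after a time shift, give for $\epsilon T\ge1$
\begin{equation}\label{approx}
\|Z_T(t)-Z_T(s)\|_4\lesssim|t-s|^{1-m\kappa},\qquad\|Z_T(t)-Z_T^\epsilon(t)\|_4\lesssim\epsilon^{1/2-m\kappa}.
\end{equation}
The first bound gives tightness. Define
\[
Y_T^\epsilon(s)=T^\kappa G(Ts)+T^\kappa\int_0^{T(s-\epsilon)_+}(Ts-r)^{-\gamma}K\sigma(u(r))\dd W_r.
\]
By Assumption \ref{E}, this differs from $T^\kappa X_{T(s-\epsilon)_+}(T(s\wedge\epsilon))$ by $o(1)$ in $L^p$. Theorem \ref{thm:pred} and the homogeneity of $\cH$ give, for each $s>0$,
\[
\Big\|T^{m\kappa}F_{Ts}^{\epsilon T}-\cH\Big(Y_T^\epsilon(s),\frac{(s\wedge\epsilon)^{-2\kappa}}{2\kappa}Q\Big)\Big\|_4\longrightarrow0.
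\]
Both terms are $O((s\wedge\epsilon)^{-m\kappa})$ in $L^4$, and this bound is integrable in $s$.

Consider finitely many of the stochastic integrals in $Y_T^\epsilon(s)$. By Lemma \ref{lem:far}, their joint brackets converge in trace norm, in $L^1$, to the covariances of the corresponding integrals against $B$. This implies tightness in $H$. By the martingale central limit theorem, their conditional characteristic functions given $\F_0$ converge in probability to the Gaussian ones. Since $G$ is $\F_0$-measurable, $Y_T^\epsilon\to Y^\epsilon$ in finite-dimensional distributions, jointly for finitely many $\epsilon$.

On compact subsets of $(0,1]$, the maps $s\mapsto Y_T^\epsilon(s)\in L^p$ are bounded and equicontinuous for large $T$, by \eqref{adm} and \eqref{BDG}. So the time integrals are approximated by Riemann sums, uniformly in $T$. It follows that $Z_T^\epsilon\to Z^\epsilon$ in finite-dimensional distributions, again jointly in $\epsilon$.

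Fatou's lemma and \eqref{approx} now give $\|Z^\epsilon(t)-Z^{\epsilon'}(t)\|_4\lesssim\epsilon^{1/2-m\kappa}$ for $\epsilon'<\epsilon$. Hence $Z(t)$ exists. The second bound in \eqref{approx} lets us exchange the limits in $T$ and $\epsilon$, which completes the proof.
\end{proof}

\begin{remark}
For the stationary solution, the same martingale argument on $(-\infty,0]$ gives $\zeta(s)=\int_{-\infty}^0(s-r)^{-\gamma}\dd B_r$ with a two-sided $B$. The integrand of $Z^\epsilon$ is then a Wick power, and $Z$ is the Hermite process
\[
Z(t)=\int_{r_1<\dots<r_m<t}\Big(\int_{0\vee r_m}^t\prod_{i=1}^m(s-r_i)^{-\gamma}\dd s\Big)\Lambda[\mathrm dB_{r_1},\dots,\mathrm dB_{r_m}],
\]
with
\[
\E Z(1)^2=\frac{\mathrm B(\frac12-\kappa,2\kappa)^m\,\|\Lambda\|_Q^2}{m!\,(1-m\kappa)(1-2m\kappa)}.
\]
If $Q$ is injective and $\Lambda\ne0$, this variance is positive, and $Z$ is non-Gaussian for $m\ge2$. So the threshold $m\kappa=1/2$ is sharp. For degenerate $Q$ the limit may vanish although $\Lambda\ne0$; we do not determine the next order in that case.

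Unlike in Theorem \ref{thm:CLT}, the initial condition survives in the limit. For $\zeta=0$ and $m=1$, $Z$ is a Riemann--Liouville fractional Brownian motion. For $\zeta=0$ and $m=2$, one has $\E Z(t)=-\Lambda[Q]\,t^{1-2\kappa}/(4\kappa(1-2\kappa))$.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{Fractional kernels in the mild formulation}

Let $A$ be self-adjoint on $H=H_b=H_\sigma$ with $A\le-\lambda_1<0$. Let $\alpha\in(0,1)$ and $\frac12<\beta<\alpha+\frac12$. For $u_0\in H$ consider
\[
u(t)=u_0+\int_0^t\frac{(t-s)^{\alpha-1}}{\Gamma(\alpha)}\big(Au(s)+b_0(u(s))\big)\dd s+\int_0^t\frac{(t-s)^{\beta-1}}{\Gamma(\beta)}\sigma(u(s))\dd W_s.
\]
These are the kernels for which no central limit theorem is obtained in \cite[Section 5.2]{BBCF}. Suppose that $b_0$ is Lipschitz and that $\langle b_0(y)-b_0(y'),y-y'\rangle\le\lambda_0|y-y'|^2$ for some $\lambda_0<\lambda_1$.

For $\mu\ge0$ put $A_\mu=\mu-A$ and $b(y)=b_0(y)+\mu y$. In terms of Mittag-Leffler functions, the corresponding mild formulation is \eqref{SVE} with
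\[
E_b(t)=t^{\alpha-1}E_{\alpha,\alpha}(-t^\alpha A_\mu),\quad E_\sigma(t)=t^{\beta-1}E_{\alpha,\beta}(-t^\alpha A_\mu),\quad G(t)=E_{\alpha,1}(-t^\alpha A_\mu)u_0.
\]
We use the following facts from \cite{GKMR}. For real $\beta'$, the function $E_{\alpha,\beta'}(-z)$ is bounded on $\R_+$ and equals $z^{-1}/\Gamma(\beta'-\alpha)+O(z^{-2})$ as $z\to\infty$. Differentiating $t^{\beta'-1}E_{\alpha,\beta'}(-zt^\alpha)$ in $t$ replaces $\beta'$ by $\beta'-1$. Finally, $E_{\alpha,\alpha}(-z)$ is positive and decreasing, and $\int_0^\infty t^{\alpha-1}E_{\alpha,\alpha}(-zt^\alpha)\dd t=1/z$.

The last fact gives $\int_0^\infty|E_b|\dd t\le(\mu+\lambda_1)^{-1}$. Also $C_b^2\le\mu^2+2\mu\lambda_0+\mathrm{Lip}(b_0)^2<(\mu+\lambda_1)^2$ for large $\mu$. So Assumption \ref{B} holds for any given $p$ once $C_\sigma$ is small, whatever the size of $\mathrm{Lip}(b_0)$.

If $\beta=\alpha$, the first two facts give Assumption \ref{A} with $\kappa=\alpha>1/2$. If $\beta\ne\alpha$, they give Assumptions \ref{A} and \ref{E} with
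\[
\kappa=\tfrac12+\alpha-\beta<\alpha,\qquad K=A_\mu^{-1}/\Gamma(\beta-\alpha).
\]
In both cases $G$ is admissible, since $|G(t)|+t|G'(t)|\lesssim(1+t)^{-\alpha}$. The law $\pi_\theta$ is the equilibrium obtained by adding the constant force $A_\mu\theta$ to the drift. We conclude as follows.
\begin{enumerate}
\item If $\beta\le\alpha$, every Lipschitz observable satisfies the functional central limit theorem, by Remark \ref{rem:Lip}. This includes the usual case of equal kernels.
\item If $\beta>\alpha$, Theorem \ref{thm:LDP} holds with speed $T^{1+2\alpha-2\beta}$ whenever $\sigma$ is as in Assumption \ref{C}. Under Assumption \ref{D}, the fluctuations are Brownian if $m(1+2\alpha-2\beta)>1$. If $m(1+2\alpha-2\beta)<1$, they are given by Theorem \ref{thm:NCLT} with $\zeta=0$. The case of equality is covered when $A^{-1}$ is Hilbert--Schmidt.
\end{enumerate}

\subsection{Linear multiplicative noise}\label{sec:LARCH}

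Let $H=\R$, $b=0$ and $\sigma(y)=c(1+y)$ with small $c\neq0$, and let $E_\sigma$ satisfy Assumptions \ref{A} and \ref{E} with $K\ne0$. Put $\eta=1+\bar u(0)$. By linearity, $1+\bar u^\theta(0)=(1+\theta)\eta$. Therefore
\[
\Phi^{(k)}(0)=\E\big[\eta^kf^{(k)}(\eta-1)\big].
\]
For $k=1$ this is the continuous-time analogue of the coefficient in \cite{BH}. It differs from the quantity $\E f^{(k)}(\bar u(0))$ that defines the power rank in \cite{HH}. For example, $f(y)=y^2$ has power rank $2$, but $\Phi'(0)=2(\E\eta^2-1)>0$, so its stationary limit is Gaussian.

Every rank occurs. Fix $m$. For small $c$ the moments $\E\eta^k$, $k\le m$, are close to $1$, and the polynomial
\[
f(y)=\sum_{k=0}^m\binom mk(-1)^{m-k}\frac{(1+y)^k}{\E\eta^k}
\]
has $\Phi(\theta)=\theta^m$. Its stationary time averages converge to a Hermite process of order $m$ when $\kappa<1/(2m)$.

\appendix

\section{Proofs from Sections \ref{sec:frame} and \ref{sec:response}}

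\begin{proof}[Proof of Lemma \ref{lem:gron}]
By \eqref{BDG} and Assumption \ref{B}, $\sup_t\|v(t)\|_q\le(1-\varrho)^{-1}$. This settles the case $\omega\equiv1$.

For $\omega=\omega_\tau$, put $M(t)=\sup_{s\ge\tau+t}\|v(s)\|_q$. Choose $\epsilon\in(0,1)$ with $\varrho':=\varrho(1-\epsilon)^{-\kappa}<1$. For $s\ge\tau+t$, split the integrals at $\tau+(1-\epsilon)t$ and apply Lemma \ref{lem:mem}(a) to the earlier part. This gives
\[
M(t)\le C(1+t)^{-\kappa}+\varrho M((1-\epsilon)t).
\]
Hence the finite number $N=\sup_{t\le T}(1+t)^\kappa M(t)$ satisfies $N\le C+\varrho'N$, for every $T$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:jets}]
(a) For $J\ne\emptyset$ we have $b(\bu)_J=Db(u_\emptyset)u_J+\phi_J$, where $\phi_J$ is the sum over partitions with at least two blocks. The same decomposition holds for $\sigma$. So the system is triangular, and the equation for $u_J$ is affine and contractive in $L^{p/|J|}$.

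By induction on $|J|$ and H\"older's inequality, $\|\phi_J\|\lesssim1$. Lemmas \ref{lem:mem}(a) and \ref{lem:gron} give $\|u_J\|\lesssim1$, with a constant that does not depend on the base. If $i\in J$, every partition of $J$ has exactly one block containing $i$. The same induction, now with Lemma \ref{lem:mem}(b), gives the bound $\omega_\tau$. Finally, $f(\bu)_I$ is bounded in $L^{p/(k+d_f)}$, and $p\ge4(k+d_f)$.

(b) The observation about blocks also shows that the equations for the $i$-th slot of $\bu$ are linear in that slot, and that $f(\bu)_I$ is linear in it. The second claim follows from the tower property, because $\bu(s+\cdot)$ solves the system with forcing $\bX_s$.

(c) Let $\bu^\lambda$ be the solution jet of $\bx^\lambda\oplus h$. We claim that, for $J\subset I$ and $|\epsilon|\le1$,
\begin{equation}\label{expand}
\|u_J^{\lambda+\epsilon}-u_J^\lambda\|_{p/(|J|+1)}\lesssim|\epsilon|,\qquad\|u_J^{\lambda+\epsilon}-u_J^\lambda-\epsilon u^\lambda_{J\cup\{*\}}\|_{p/(|J|+2)}\lesssim\epsilon^2,
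\end{equation}
uniformly in time. Note that $b(\bu)_{J\cup\{*\}}$ is the derivative of $b(\bu)_J$ with respect to $(u_{J'})_{J'\subset J}$ in the direction $(u_{J'\cup\{*\}})_{J'\subset J}$. The first bound for $J=\emptyset$ is Lemma \ref{lem:gron}. Let $v$ be any of the other differences in \eqref{expand}. By Taylor's formula, the drift in its equation is $Db(u_\emptyset^\lambda)v$ plus a remainder. By H\"older's inequality and the bounds already proved, this remainder has the size claimed for $v$. Only derivatives up to order $|J|+2$ are used. The same holds for $\sigma$, so Lemma \ref{lem:gron} proves \eqref{expand} by induction on $|J|$. Expanding $f$ in the same way shows that $\lambda\mapsto V_T(\bx^\lambda)$ is continuously differentiable in $L^2$, with derivative $V_T(\bx^\lambda\oplus h)$.

(d) Apply \eqref{expand} to constant deterministic jets. The remainders are uniform over unit directions, and the first bound remains valid for $|J|=m+1$. Hence $y\mapsto u^y(t)$ is $C^{m+1}$ with values in $L^2$, and $P_T$ is $C^{m+1}$. The growth bound follows from (a) and $\|u^y(t)\|_p\lesssim1+|y|$. For a constant deterministic jet, differentiate along $y(\lambda)=\sum_J(\prod_{i\in J}\lambda_i)x_J$ at $\lambda=0$. The chain rule gives $V_T(\bx)=P_T(\bx)_I$. For random constants, condition on $\F_0$.

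The case $\omega\equiv1$ of Lemma \ref{lem:gron} also holds on the whole line. So the same argument applies to $\theta\mapsto\bar u^\theta$ and proves the assertions about $\Phi$.

(e) Let $\bar\bu$ consist of the mixed derivatives of $\bar u^\theta$ at $\theta=0$ in the directions $e_i$. It solves the jet system with integrals starting at $-\infty$. Take $\bar\bX$ to be its jet of forward curves at time $0$.
\end{proof}

\section{Iterated integrals at the critical exponent}

\begin{lemma}\label{lem:crit}
In case (b) of Theorem \ref{thm:CLT}, the integral $\tilde S_T=\int_0^T\tilde F_t\dd t$ satisfies $\E\tilde S_T^2/n_T^2\to\varsigma^2$, and $\|\tilde S_T\|_4\lesssim n_T$ for $T\ge2$.
\end{lemma}

\begin{proof}
Let $\mathrm dM=\sigma(\bar u)\dd W$. For a square integrable scalar function $g$ on $\{s_1<\dots<s_m\}$, define
\[
\mathsf I_m(g)=\int g\dd M_{s_1}\otimes\dots\otimes\mathrm dM_{s_m}\in H_\sigma^{\otimes m}.
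\]
Induction with \eqref{BDG} and H\"older's inequality gives $\|\mathsf I_m(g)\|_{p/m}\lesssim|g|_{L^2}$.

Since $K$ is Hilbert--Schmidt, the form $\Lambda[K\cdot,\dots,K\cdot]$ is represented by a tensor $\Psi\in H_\sigma^{\otimes m}$, and $\langle\Psi,a(0)^{\otimes m}\Psi\rangle=\|\Lambda\|_Q^2$. Put $\chi(t)=t^{-\gamma}\1_{\{t\ge1\}}$. Applying It\^o's formula $m$ times to $\cH$ gives
\[
\tilde S_T=\langle\Psi,\mathsf I_m(g_T)\rangle,\qquad g_T(s_1,\dots,s_m)=\int_0^T\prod_{i=1}^m\chi(t-s_i)\dd t.
\]
With $\rho(t)=\int\chi(s)\chi(s+|t|)\dd s$ we have
\[
|g_T|_{L^2}^2=\frac1{m!}\int_0^T\int_0^T\rho(t-t')^m\dd t\dd t'.
\]
If $m=1$, then $\rho(t)=\log(1+|t|)/|t|$, so $|g_T|_{L^2}^2\sim T\log^2T$, and It\^o's isometry finishes the proof. If $m\ge2$, then $\rho(t)\sim\mathrm B(\frac12-\kappa,2\kappa)|t|^{-2\kappa}$, so $|g_T|_{L^2}^2\sim\frac2{m!}\mathrm B(\frac12-\kappa,2\kappa)^mT\log T$. This proves the bound in $L^4$.

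For the variance, fix $L\ge1$ and let $g_T^L$ be the restriction of $g_T$ to the set where all gaps $s_{i+1}-s_i$ exceed $L$. If $|s-s'|\le L$, then $\chi(t-s)\chi(t-s')\le C_L(1+|t-s|)^{-2\gamma}$. Since $\rho$ is bounded and $2\gamma>1$,
\[
|g_T-g_T^L|_{L^2}^2\le C_L'\int_0^T\int_0^T\int_\R(1+|t-s|)^{-2\gamma}(1+|t'-s|)^{-2\gamma}\dd s\dd t\dd t'\le C_L''T.
\]
This is $o(n_T^2)$ for fixed $L$.

Now let $g$ be supported where all gaps exceed $L$. Then $\mathsf J_s=\mathsf I_{m-1}(g(\cdot,s))$ is $\F_{s-L}$-measurable. By It\^o's isometry, the covariance operator of $\mathsf I_m(g)$ is
\[
\int\E\big[(\mathsf J_s\mathsf J_s^*)\otimes\Sigma(\bar u(s))\big]\dd s.
\]
Condition on $\F_{s-L}$ and use \eqref{mix} for $\Sigma$, together with $\|\mathsf J_s\|_4\lesssim|g(\cdot,s)|_{L^2}$. This replaces $\Sigma(\bar u(s))$ by $a(0)$, with an error $O(L^{-\kappa}|g|_{L^2}^2)$ in operator norm. By induction on $m$, the covariance operator equals $|g|_{L^2}^2(a(0)^{\otimes m}+O(L^{-\kappa}))$. Apply this to $g_T^L$, let $T\to\infty$, and then let $L\to\infty$.
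\end{proof}

\end{document}
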